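\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\norm}[2]{\left\| #1 \right\|_{#2}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}[proposition]{\bf Remark}

\title[Kinetic chemotaxis and the loss term]{Global existence for a kinetic model of chemotaxis via the loss term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We return to the Cauchy problem for the run-and-tumble model of chemotaxis when the turning kernel samples the signal along both the incoming and the outgoing velocity. Bournaveas, Calvez, Guti\'errez and Perthame proved global existence for large data in this setting by estimating the gain term alone, with a delicate choice of exponents.

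We keep the loss term instead. One use of Young's inequality then gives a linear $L^q$ estimate controlled by the mass, and their theorem follows with no tuning of exponents. The same estimate gives global solutions when the gradient of the signal appears at both shifted points, a case for which they needed small data.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of global existence for the Othmer--Dunbar--Alt model with a turning kernel that depends on both velocities. The model \cite{Alt,ODA} describes bacteria that alternate straight runs with tumbles, at a rate set by a chemical which they secrete.

The phase-space density $f(t,x,v)$ and the signal $S(t,x)$ satisfy
\begin{subequations}\label{model}
\begin{align}
&\partial_t f+v\cdot\nabla_x f=Q(f):=\int_V\big(T[S](t,x,v,v')f'-T[S](t,x,v',v)f\big)\,dv',\\
&f(0,x,v)=f_0(x,v)\ge0,\\
&\beta S-\Delta S=\rho:=\int_V f\,dv .
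\end{align}
\end{subequations}
Here $f'=f(t,x,v')$, $x\in\R^d$ with $d\ge2$, and $V$ is a domain contained in $\{|v|\le R\}$. We take $\beta\in\{0,1\}$, with $\beta=1$ if $d=2$, and $S=\Gamma*\rho$, where $\Gamma$ is the Newton or Bessel kernel. We write $M=\iint f_0$ for the mass and set
\[W=1+S+|\nabla S| .\]

In dimension three, global existence was obtained in \cite{CMPS} for kernels bounded by $C(1+S(t,x+v)+S(t,x-v'))$, and in \cite{HKS} for kernels bounded by either $CW(t,x+v)$ or $CW(t,x-v')$. The two shifts call for different integrability exponents, which makes them hard to combine. The main large-data result of Bournaveas, Calvez, Guti\'errez and Perthame \cite[Theorem 2]{BCGP} does combine them, under the hypothesis
\begin{equation}\label{mixed}
0\le T[S](t,x,v,v')\le C_0\big(W(t,x+v)+S(t,x-v')\big).
\end{equation}
Its proof treats the terms of \eqref{mixed} separately. It uses a shifted dispersion estimate, the Hardy--Littlewood--Sobolev inequality and two interpolations, with exponents tied by a nonlinear relation. When both gradients are present, \cite[Theorem 3]{BCGP} requires small data; see \cite{GHN} for a stochastic version.

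These proofs discard the loss term, and Bournaveas and Calvez \cite{BC1} point to this as the source of the difficulty. They also record that $L^q$ norms decrease when the kernel is symmetric, by multiplying the equation by $f^{q-1}$ and exchanging $v$ with $v'$. That computation is classical, and a version of it serves for the diffusion limit in \cite{CMPS}. Our observation is that it controls kernels such as \eqref{mixed} without any symmetry.

As in \cite{BCGP}, the kernel is assumed continuous, which we make precise as follows. Let $\mathcal K$ be the set of $\sigma(t,x)\ge0$ with $\int\sigma(t,x)\,dx\le M$ for a.e.\ $t>0$, with the topology of $L^1(e^{-t}dt\,dx)$. We assume that $\sigma\mapsto T[\Gamma*\sigma]$ is continuous from $\mathcal K$ to the finite measurable functions, with local convergence in measure. Any continuous function of the shifted values of $S$ and $\nabla S$ qualifies. A \emph{global weak solution} is a nonnegative $f$ of mass $M$ such that $T[S]f'$ is locally integrable and \eqref{model} holds in Duhamel form, hence in distributions. ``Local'' always refers to bounded sets.

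Our first result allows both gradients, with any signs and no smallness.

\begin{theorem}\label{thmA}
Suppose that
\begin{equation}\label{general}
0\le T[S](t,x,v,v')\le C_0\sum_{\pm}\big(W(t,x\pm v)+W(t,x\pm v')\big).
\end{equation}
If $0\le f_0\in L^1\cap L^q_{\rm loc}$ for some $1<q<\frac d{d-1}$, then \eqref{model} has a global weak solution.
\end{theorem}

The second result is \cite[Theorem 2]{BCGP}, now for a whole interval of exponents $p$. We abbreviate $L^p(\R^d_x;L^q(V))$ to $L^p_xL^q_v$ and put
\[F(t,x,v)=f_0(x-tv,v),\qquad m(t)=\norm{F(t)}{L^p_xL^q_v},\qquad \lambda=d\Big(\frac1q-\frac1p\Big).\]

\begin{theorem}\label{thmB}
Let $d=3$ and assume \eqref{mixed}. Let $1<q<\frac32<p$ with $\lambda<1$. If $0\le f_0\in L^1$ and $m(t)<\infty$ for every $t>0$, then \eqref{model} has a global weak solution with $f(t)\in L^1\cap L^p_xL^q_v$ for every $t>0$.
\end{theorem}

For each $q$, the admissible $p$ fill the interval $(\frac32,\frac{3q}{3-q})\subset(\frac32,3)$, which contains the exponent chosen in \cite{BCGP}. At $t=0$ the conclusion is merely the condition $m(0)<\infty$ on the data.

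The argument that replaces the proof in \cite{BCGP} is in Sections \ref{tools} and \ref{large}. Section \ref{limit} supplies the compactness step, which \cite{BCGP} only indicates. The Gronwall step of \cite{BCGP} has $m$ as its forcing term, so it gives a finite bound at time $t$ only if
\begin{equation}\label{tacit}
\int_0^t(t-s)^{-\lambda}m(s)\,ds<\infty .
\end{equation}
This holds, for instance, if $m$ is locally bounded or if $f_0\in L^q_xL^p_v$. Section \ref{large} works under the same condition. Section \ref{wild} removes it, and is needed only for data that the original proof does not reach. Section \ref{other} places the other two theorems of \cite{BCGP} in the same scheme.

\section{Collision and dispersion estimates}\label{tools}

We need two inequalities. The first involves only the velocity variables and carries the new idea.

\begin{proposition}[Collision estimate]\label{coll}
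Let $1<q<\infty$ and $0\le f\in L^q(V)$. Let $T$ be a bounded kernel with $0\le T(v,v')\le A_1(v)+A_2(v')$, where $A_1,A_2\ge0$. Then
\begin{multline*}
q\int_V f^{q-1}Q(f)\,dv+(q-1)\iint_{V\times V}T(f')^q\,dv\,dv'\\
\le\Big(q|V|^{1/q'}\norm{A_1}{L^q(V)}+(q-1)\norm{A_2}{L^1(V)}\Big)\int_Vf^q\,dv .
\end{multline*}
\end{proposition}

\begin{proof}
Exchange $v$ and $v'$ in the loss term. The left-hand side becomes
\[\iint T\,\big[qf'f^{q-1}-(f')^q\big]\,dv\,dv'.\]
The bracket is at most $qf'f^{q-1}$. By Young's inequality it is also at most $(q-1)f^q$. Using the first bound against $A_1$ and the second against $A_2$, we see that the integrand is at most
\[qA_1(v)f'f^{q-1}+(q-1)A_2(v')f^q .\]
Integrate, and apply H\"older's inequality in $v$ and in $v'$ to the first term.
\end{proof}

\begin{remark}
Without the loss term one would need $A_2\in L^{q'}$ rather than $A_2\in L^1$. In dimension three the mass controls $\nabla S$ in $L^q_{\rm loc}$ only for $q<3/2$, and $S$ in $L^{q'}_{\rm loc}$ only for $q>3/2$. This is the conflict of exponents that Proposition \ref{coll} removes.
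\end{remark}

The second inequality is due to Castella and Perthame. We recall its proof.

\begin{proposition}[Dispersion estimate, \cite{CP}]\label{disp}
For $1\le q\le p<\infty$ and $s>0$,
\[\norm{h(x-sv,v)}{L^p_xL^q_v}\le s^{-\lambda}\norm{h}{L^q_xL^p_v}.\]
\end{proposition}

\begin{proof}
Extend $h$ by zero for $v\notin V$. Then
\[\int|h(x-sv,v)|^q\,dv=s^{-d}\int\Big|h\Big(y,\frac{x-y}s\Big)\Big|^q\,dy .\]
By Minkowski's inequality, the $L^{p/q}_x$ norm of the right-hand side is at most $s^{-d+dq/p}\int\norm{h(y,\cdot)}{L^p_v}^q\,dy$.
\end{proof}

\section{Global existence for data of any size}\label{large}

We estimate the solution $f=f_n$ of \eqref{model} with the truncated kernel $T=T_n=\min(n,T[S_n])$. Proposition \ref{compact} below shows that $f_n$ exists. It also shows that a subsequence converges to a global weak solution as soon as $(T_nf_n')$ is locally equi-integrable. Constants $C$ do not depend on $n$, while constants $C_n$ may.

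For a given bounded kernel, the linear equation is solved by iterating Duhamel's formula. Its solution is unique, nonnegative, of mass $M$, and absolutely continuous along almost every characteristic. It is bounded in $L^q_{\rm loc}$ on finite time intervals if $f_0\in L^q_{\rm loc}$. Moreover
\begin{equation}\label{duh}
f\le F+\D G,\qquad G=\int_VTf'\,dv',\qquad \D h=\int_0^th(t-s,x-sv,v)\,ds .
\end{equation}
We write $N(t)=\norm{f(t)}{L^p_xL^q_v}$ and $k(t)=t^{-\lambda}$, and $k*$ denotes convolution over $(0,t)$.

\begin{proof}[Proof of Theorem \ref{thmA}]
We have $\Gamma+|\nabla\Gamma|\le C(1+|x|^{1-d})$, and this function is in $L^q_{\rm loc}$. Minkowski's inequality and conservation of mass give
\begin{equation}\label{W}
\sup_{t,x}\norm{W(t)}{L^q(B_R(x))}\le C(1+M).
\end{equation}
So Proposition \ref{coll} applies at each $(t,x)$ with a uniform constant.

Fix $z$, $r$ and $t$. Multiply the equation by $qf^{q-1}$ and integrate over the cone $|x-z|\le r+R(t-s)$, $0\le s\le t$. No characteristic enters this cone through its side. Proposition \ref{coll} and Gronwall's lemma therefore give
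\begin{equation}\label{cone}
\int_{B_r(z)}\int_Vf(t)^q+(q-1)\int_0^t\int_{B_r(z)}\iint T(f')^q\le e^{Ct}\int_{B_{r+Rt}(z)}\int_Vf_0^q .
\end{equation}
For any measurable set $E$ of points $(t,x,v,v')$, H\"older's inequality gives
\begin{equation}\label{equi}
\int_ETf'\le\Big(\int_ET\Big)^{1/q'}\Big(\int_ET(f')^q\Big)^{1/q}.
\end{equation}
Let $E$ lie in a fixed bounded set. Then the last factor is bounded by \eqref{cone}, and $\int_ET\le C|E|^{1/q'}$ by \eqref{W}. Hence $(T_nf_n')$ is locally equi-integrable, and Proposition \ref{compact} applies.
\end{proof}

With the $L^q$ norm under control, the estimate in $L^p_xL^q_v$ becomes linear.

\begin{proof}[Proof of Theorem \ref{thmB} under \eqref{tacit}]
Let $J_r(z)=\norm{f_0}{L^q(B_r(z)\times V)}$. Following characteristics up to time $1$, we find
\[J_r^q\le\one_{B_{r+R}}*\norm{F(1)}{L^q_v}^q .\]
Since $m(1)<\infty$, it follows that $J_r\in L^p\cap L^\infty$ for every $r$. In particular Theorem \ref{thmA} gives a global solution. By weak lower semicontinuity, it remains to bound $N(t)$ uniformly in $n$.

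Let $t\le\tau$, allow constants to depend on $\tau$, and put
\[\kappa(t)=\sup_x\norm{T(t,x)}{L^p_vL^{q'}_{v'}} .\]
H\"older's inequality in $v'$ gives $\norm{G(t,x)}{L^p_v}\le\kappa(t)\norm{f(t,x)}{L^q_v}$. For $x\in B_1(z)$, the term $\D G$ involves only the values of $G$ over $B_{1+R\tau}(z)$. Apply Proposition \ref{disp} to this restriction of $G$, and then use \eqref{cone}:
\[\norm{\D G(t)}{L^p(B_1(z);L^q_v)}\le C\,J_{1+2R\tau}(z)\,(k*\kappa)(t).\]
Taking the $L^p$ norm in $z$, we obtain
\begin{equation}\label{gain}
\norm{\D G(t)}{L^p_xL^q_v}\le C\,(k*\kappa)(t).
\end{equation}

On the unit ball, $|x|^{-1}\in L^{p'}$ because $p>3/2$, and $|x|^{-2}\in L^1$. Outside the unit ball both functions are bounded. Therefore
\[\norm{S}{L^\infty}+\sup_x\norm{\nabla S}{L^p(B_R(x))}\le C\big(M+\norm{\rho}{L^p}\big).\]
By \eqref{mixed} this gives $\kappa\le C(1+N)$, and so
\[N\le m+C\,k*(1+N).\]
We also have $\kappa\le Cn$. Hence $N\le m+C_n$, which is integrable on $(0,t)$ by \eqref{tacit}.

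The singular Gronwall lemma \cite[Lemma 7.1.1]{Henry} states that, if $\lambda<1$ and $u,\phi\ge0$ are integrable on a finite interval, then $u\le\phi+Ck*u$ implies $u\le\phi+C'k*\phi$. We conclude that
\[N(t)\le m(t)+C\big(1+(k*m)(t)\big)<\infty .\qedhere\]
\end{proof}

\section{Truncation and passage to the limit}\label{limit}

This step is standard and uses no growth condition on the kernel. As suggested in \cite{BCGP}, it rests on the averaging lemma \cite{GLPS,DL}: \emph{if $(f_j)$ and $(\partial_tf_j+v\cdot\nabla_xf_j)$ are locally equi-integrable, then $(\int_Vf_j\,dv)$ is relatively compact in $L^1_{\rm loc}((0,\infty)\times\R^d)$.} Equi-integrability is understood to include boundedness in $L^1$.

For bounded kernels we also have the tail bound
\begin{equation}\label{tail}
\int_{|x|>r+Rt}\rho(t,x)\,dx\le\int_{|x|>r}\int_Vf_0 ,
\end{equation}
because $\int_VQ(f)\,dv=0$ and no characteristic enters the region $|x|>r+Rt$. Together with conservation of mass, this upgrades local compactness of the densities to compactness in $\mathcal K$.

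\begin{proposition}\label{compact}
Let $0\le f_0\in L^1$. For each $n$, the problem \eqref{model} with kernel $T_n=\min(n,T[S_n])$ has a global solution $f_n$. If $(T_nf_n')$ is locally equi-integrable, then along a subsequence $f_n(t)\rightharpoonup f(t)$ in $L^1$ for every $t$, and $f$ is a global weak solution of \eqref{model}.
\end{proposition}

\begin{proof}
Fix $n$. For $\sigma\in\mathcal K$, solve the linear equation with kernel $\min(n,T[\Gamma*\sigma])$, and let $\Theta\sigma\in\mathcal K$ be the density of the solution. All these solutions lie below the solution $\hat f\in C([0,\infty);L^1)$ of $\hat f=F+n\D\int_V\hat f\,dv$. Hence $\Theta\mathcal K$ is relatively compact, by the averaging lemma and \eqref{tail}.

Two such solutions $h_1,h_2$, with kernels $U_1,U_2\le n$, satisfy
\[\norm{(h_1-h_2)(t)}{L^1}\le C_n\int_0^t\norm{h_1-h_2}{L^1}\,ds+2\int_0^t\iiint|U_1-U_2|\hat f' .\]
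So $\Theta$ is continuous, by Gronwall's lemma and dominated convergence. Since $\mathcal K$ is closed and convex, Schauder's theorem gives a fixed point, and thus $f_n$.

Now assume equi-integrability. By the Dunford--Pettis theorem, $T_nf_n'\rightharpoonup\mu$ in $L^1_{\rm loc}$ along a subsequence. Duhamel's formula shows that $f_n$ converges weakly in $L^1_{\rm loc}$, both in space-time and at each time, to
\[f=F+\D\int_V\big(\mu(v,v')-\mu(v',v)\big)\,dv' .\]
By \eqref{tail}, the convergence at each time holds weakly in $L^1$, so $f(t)$ has mass $M$. The averaging lemma gives $\rho_n\to\rho$ in $\mathcal K$. Thus $T_n\to T[S]$ a.e.\ along a further subsequence.

By Egorov's theorem, in any bounded set this convergence is uniform, with a bounded limit, off a subset of arbitrarily small measure. There $T_nf_n'\rightharpoonup T[S]f'$. Hence $\mu=T[S]f'$ a.e.
\end{proof}

\section{Data without integrability in time}\label{wild}

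We now remove \eqref{tacit} from the proof of Theorem \ref{thmB}, by showing that
\begin{equation}\label{pointwise}
N(t)\le C\big(1+m(t)\big),\qquad 0<t\le\tau .
\end{equation}
The point is that $S$ has bounded integrals along straight lines, even when its supremum is uncontrolled. Put $b=\min(n,S)$ and
\[g=\int_Vb(t,x-v')f'\,dv',\quad X=\D g,\quad Y=\D\big(W(t,x+v)\rho\big),\quad \bar f=F+\D G .\]
Then $f\le\bar f\le F+C(Y+X)$, and both $\bar f$ and $Y$ are nondecreasing along characteristics. By H\"older's inequality and \eqref{W},
\begin{equation}\label{g}
g^q\le C\int_Vb(t,x-v')(f')^q\,dv' .
\end{equation}

\emph{Step 1: bounds on $Y$ and $\bar f$.} By \eqref{cone}, $\rho$ is bounded in $L^q$ on unit balls. Since $\lambda<1$, Young's convolution inequality bounds $W$ in $L^p$ on unit balls. The proof of \eqref{gain}, applied to the kernel $W(t,x+v)$, then gives $\norm{Y(t)}{L^p_xL^q_v}\le C$.

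Next, $T\le CW(t,x+v)+\min(T,Cb(t,x-v'))$. H\"older's inequality and \eqref{W} give $\int_VG^q\le C\int_Vf^q+C\iint T(f')^q$. Hence, by \eqref{cone},
\begin{equation}\label{bar}
\norm{\bar f(t)}{L^q(B_r(z)\times V)}\le CJ_{r+2R\tau}(z).
\end{equation}

\emph{Step 2: integrals along lines.} Let
\[\Lambda=\sup_{y\in\R^3,\ w\in V}\int_0^\tau b(t,y+tw)\,dt\le n\tau .\]
Fix $y$ and $w$, and let $\epsilon=1/q'$. We use $b\le M+\rho*(|x|^{-1}\one_{B_1})$ and
\[f(t,x,v)\le H(x+(\tau-t)v,v)+CX(t,x,v),\qquad H=F(\tau)+CY(\tau).\]
By Step 1, $H$ is bounded in $L^p_xL^q_v$.

Put $\xi=x-y-\tau w$ and $\eta=v-w$, and let $\theta$ be the angle between them. We have $|\xi-s\eta|\ge\max(|\xi|\sin\theta,\big||\xi|-s|\eta|\big|)$, so
\[\int_0^\tau\frac{ds}{|\xi-s\eta|}\le\frac1{|\xi|\sin^\epsilon\theta}\,\sup_{c\ge0}\int_0^\tau|1-cs|^{\epsilon-1}\,ds\le\frac C{|\xi|\sin^\epsilon\theta}.\]
The contribution of $H$ to the line integral is at most the integral of $H$ against this function over $|\xi|\le1+2R\tau$. On that set the function is bounded in $L^{p'}_xL^{q'}_v$, since $p'<3$ and $\epsilon q'=1$. So $H$ contributes at most $C$.

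For $X$ we use
\[\int_V\frac{dv}{|\zeta+sv|}\le\frac C{\max(|\zeta|,s)}\le C|\zeta|^{-\epsilon}s^{\epsilon-1},\qquad\zeta=x-y-tw .\]
As $|\zeta|^{-\epsilon}\in L^{q'}_{\rm loc}$, the contribution of $X$ is at most $C\norm{g}{L^q((0,\tau)\times B_{1+2R\tau}(y))}$. In \eqref{g}, bound $f$ by the value of $\bar f(\tau)$ on the same characteristic and integrate in time first. By \eqref{bar}, this norm of $g$ is at most $C\Lambda^{1/q}$. Thus $\Lambda\le C+C\Lambda^{1/q}$, and so $\Lambda\le C$.

\emph{Step 3: absorption.} Fix $t$, and let $u(x)=\int_V\bar f(t,x,v)^q\,dv$ and $\gamma=(q-1)/2$. H\"older's inequality in time gives $X^q\le C\int_0^ts^\gamma g(t-s,x-sv)^q\,ds$. With \eqref{g}, we get
\[\int_VX^q\,dv\le C\int_0^ts^{\gamma-3}\int_{B_{Rs}(x)}\int_Vb(t-s,y-v')\,\bar f(t,y+sv',v')^q\,dv'\,dy\,ds .\]
Substitute $z=y+sv'$. Then $|x-z|\le2Rs$, so $s^{\gamma-3}\le C|x-z|^{\gamma-3}$, and the remaining integral in $s$ is at most $\Lambda$. Therefore
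\[\int_VX^q\,dv\le C\big(|x|^{\gamma-3}\one_{B_{2R\tau}}\big)*u .\]
Split this kernel at $|x|=\delta$, and use \eqref{bar} for the outer part. We obtain
\[\norm{u}{L^{p/q}}\le Cm(t)^q+C(\delta)+C\delta^\gamma\norm{u}{L^{p/q}} .\]
The left-hand side is finite, by \eqref{gain} with $\kappa\le Cn$. A small $\delta$, independent of $n$, now gives \eqref{pointwise}. This completes the proof of Theorem \ref{thmB}.\qed

\section{Second derivatives and small data}\label{other}

Theorem \ref{thmB} does not depend on this section. The a priori bounds below are those of \cite{BCGP}, and we claim no simplification of them; we add the equi-integrability required by Proposition \ref{compact}. Here $\beta=1$, so $\norm{S}{W^{2,p}}\le C\norm{\rho}{L^p}$ for $1<p<\infty$ \cite{Stein}.

\emph{Second derivatives} \cite[Theorem 1]{BCGP}. Let $q=1<p<\frac d{d-1}$, and suppose that
\[T\le A:=C\Big(1+\sum_{|\alpha|\le2}|\partial^\alpha S(t,x+v)|\Big).\]
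In this case we keep the tacit condition \eqref{tacit}. Proposition \ref{disp} and conservation of mass give $N\le m+Ck*(1+N)$. As in Section \ref{large}, it follows that $N\le\omega:=m+C(1+k*m)$, which is locally integrable. Moreover $\sup_x\norm{A}{L^p_v}\le C\omega$.

Thus $G\le A\rho$ has norm at most $C\omega$ in $L^1_{x,v}$ and at most $C\omega^2$ in $L^p_{x,v}$. Separating the times at which $\omega$ is large, we write $G$ as a term bounded in $L^p$ plus a term arbitrarily small in $L^1$. The same then holds for $\D G$, so $(f_n)$ is locally equi-integrable. Finally $Tf'\le Lf'+A\one_{A>L}f'$. The integral of the last term is at most $C\int_0^\tau\min(\omega,L^{1-p}\omega^p)\,dt$, which tends to $0$ as $L\to\infty$. So Proposition \ref{compact} applies.

\emph{Small data} \cite[Theorem 3]{BCGP}. Let $d=3$ and $0\le f_0\in L^1\cap L^a$, where $\frac32\le a\le2$. Put $\frac1p=\frac1a-\frac19$ and $\frac1q=\frac1a+\frac19$, so that $\lambda=\frac23$. Both hypotheses of that theorem imply
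\[\norm{T}{L^{9/2}_xL^p_vL^{q'}_{v'}}\le C\norm{S}{W^{1,9/2}}\le CN ,\]
where the last step is Sobolev's embedding. Hence $\norm{G}{L^q_xL^p_v}\le CN^2$ and $N\le m+Ck*N^2$.

The Strichartz estimate of \cite{CP} states that $\norm{m}{L^3(0,\infty)}\le C\norm{f_0}{L^a}$, and $k*$ maps $L^{3/2}$ to $L^3$ by the Hardy--Littlewood--Sobolev inequality. So $y(\tau)=\norm{N}{L^3(0,\tau)}$ satisfies $y\le C\norm{f_0}{L^a}+Cy^2$. The function $y$ is continuous and vanishes at $0$, because $N\le m+C_n$ on finite intervals. For small $\norm{f_0}{L^a}$ it therefore stays below $2C\norm{f_0}{L^a}$ for all time.

It follows that $G$ is bounded in $L^1(0,\tau;L^q_{x,v})$, and $f$ in $L^\infty(0,\tau;L^q_{x,v})$. Multiplying the equation by $qf^{q-1}$ gives
\[q\int_0^\tau\iiint T(f')^q\le\norm{f_0}{L^q}^q+q\int_0^\tau\iint Gf^{q-1}\le C .\]
Since $T$ is locally bounded in $L^r$ for some $r>1$, \eqref{equi} and Proposition \ref{compact} give a global solution in $L^3(0,\infty;L^p_xL^q_v)$.

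\section*{Conclusions and open questions}

The loss term makes the dependence of the kernel on the incoming velocity harmless: its integral over that velocity is all that matters, and the mass controls it. Global existence thus holds for large data with both gradients, a case left open in \cite{BCGP}. Dispersion is needed only to propagate the mixed norm.

The shifts remain essential. Without them \eqref{W} no longer bounds the kernel, and blow-up can occur \cite{BC2}. We have not addressed uniqueness, or long-time behaviour for large data. The question raised in \cite{BCGP} of combining second derivatives at $x+v$ with $S(t,x-v')$ is also left open, since the mass does not control second derivatives in $L^q$.

\end{document}
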